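# Closing the mass window for Dirac fermionic dark matter with 4-fermion interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We combine the relic density, the LZ limit and coupled-channel unitarity to constrain a thermal Dirac fermion of mass $M$ with 4-fermion interactions. All ten operators may be present at once. The maximal annihilation rate allowed by unitarity of the annihilation amplitudes is found in closed form. If the contact description holds up to $\sqrt s=4M$, it gives $M<12$ TeV for every combination of operators and flavors. For universal scalar, vector, chiral and alternative tensor couplings, direct detection reaches beyond this ceiling. These models are therefore excluded at every mass above 100 GeV, even as a subdominant part of the dark matter. In an arbitrary superposition with universal couplings, the scalar, vector and alternative tensor operators together supply less than 30% of the annihilation at freeze-out. The analysis is analytic and at leading order.

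## I. Introduction

Cosmological data fix the abundance of dark matter (DM) at $\Omega h^2=0.120$ [1], but say little about its particle nature. A weakly interacting massive particle (WIMP) can acquire this abundance by thermal freeze-out. If all other new states are heavy, its interactions reduce to contact operators, and the same coefficients govern annihilation and nuclear scattering [2].

Zheng et al. [3] studied the general 4-fermion operators of a Dirac WIMP, one at a time. With universal couplings they excluded the scalar, vector and chiral interactions from 10 GeV to about 1 TeV. Antiproton data excluded most other operators below about 70 GeV. The scalar-pseudoscalar and axialvector-vector operators were not excluded at any mass.

Later work added loop-induced scattering [4–6], collider data [7] and fits with many operators [8, 9]. The most general fit known to us is that of GAMBIT [9], with 14 operators. It requires a cutoff $\Lambda>2M$ and dimensionless coefficients below $4\pi$, and it finds large viable regions at high mass. The general unitarity bound on a thermal relic is of order 100 TeV [10], and Ref. [8] estimates 30 TeV for eight Dirac operators with a common scale. Unitarity has also been applied to contact operators at colliders [11] and to specific mediator models [12]. These analyses leave heavy WIMPs with contact interactions viable.

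In this work we close that window for several operators and narrow it for all the others. To our knowledge, three results are new:

- An optimal unitarity bound on the annihilation rate, over all superpositions and flavor structures, including the final states required by electroweak gauge invariance.
- The exclusion of the scalar, vector, chiral and alternative tensor models at all masses above 100 GeV.
- A bound on the share of these interactions in an arbitrary superposition, valid at all such masses.

Section II defines the models. Sections III and IV treat the relic density and direct detection. Section V derives the validity region and the combined constraints, and Sec. VI concludes.

## II. Effective models

We take
$$
\mathcal L=\sum_{i,f}C_{i,f}\,(\bar\chi\Gamma_i\chi)(\bar f\Gamma_i'f),\tag{1}
$$
with real coefficients and the following pairs $(\Gamma_i,\Gamma_i')$:
$$
\begin{aligned}
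&\mathrm S:(1,1), &&\mathrm{SP}:(1,i\gamma_5), &&\mathrm{PS}:(i\gamma_5,1), &&\mathrm P:(i\gamma_5,i\gamma_5),\\
&\mathrm V:(\gamma^\mu,\gamma_\mu), &&\mathrm{VA}:(\gamma^\mu,\gamma_\mu\gamma_5), &&\mathrm{AV}:(\gamma^\mu\gamma_5,\gamma_\mu), &&\mathrm A:(\gamma^\mu\gamma_5,\gamma_\mu\gamma_5),\\
&\mathrm T:(\sigma^{\mu\nu},\sigma_{\mu\nu}), &&\tilde{\mathrm T}:(\sigma^{\mu\nu}i\gamma_5,\sigma_{\mu\nu}).
\end{aligned}
$$
Up to signs, $C=G/\sqrt2$ in the notation of Ref. [3], except that $C_{\tilde T}=\sqrt2\,\tilde G_T$. A chiral interaction has $|C_V|=|C_{VA}|=|C_{AV}|=|C_A|$. Couplings are *universal* if $C_{i,f}=C_i$, and *Yukawa-like* if $C_{i,f}\propto m_f$.

We make three assumptions.

1. **Thermal history.** The singlet $\chi$ is stable, has no asymmetry, and freezes out of equilibrium in the standard cosmology. It forms a fraction $\xi\le1$ of the DM, both globally and locally.
2. **Contact description.** At the scale $\Lambda=kM$, Eq. (1) in its gauge-invariant form is the only interaction of $\chi$. The first-order annihilation amplitudes hold up to $\sqrt s=\Lambda$, and so must respect unitarity there. Unless stated otherwise $k\ge4$. This is stronger than the condition $k>2$ of Ref. [9], and it makes precise the condition $2M\ll\Lambda$ of Ref. [3].
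3. **Use of the LZ limit.** A recoil spectrum is excluded if it exceeds, at every recoil energy, a spectrum that LZ excludes. This is exact for a counting test. For the LZ likelihood analysis it is an assumption.

We consider $M\ge100$ GeV and work at leading order in the Standard Model couplings, keeping the leading top-quark logarithm. Numbers are in GeV units, and all follow by direct evaluation of the displayed formulas.

## III. WIMP annihilation and relic density

Let $z=2M/\sqrt s$ and $\beta=\sqrt{1-z^2}$. In the center-of-mass frame, let $\mathbf n$ be the direction of $\chi$ and $\mathbf e$ the polarization of the spin triplet. Up to phases and a common factor $\sqrt{2s}$, the bilinears that annihilate the pair are (cf. Ref. [13])

| Bilinear | Matrix element | $J^{PC}$ |
|---|---|---|
| $\bar\chi\chi$ | $\beta\,\mathbf e\cdot\mathbf n$ | $0^{++}$ |
| $\bar\chi i\gamma_5\chi$ | $1$ (singlet) | $0^{-+}$ |
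| $\bar\chi\gamma^i\chi$ | $\mathbf e_\perp+z\,\mathbf e_\parallel$ | $1^{--}$ |
| $\bar\chi\sigma^{0i}\chi$ | $z\,\mathbf e_\perp+\mathbf e_\parallel$ | $1^{--}$ |
| $\bar\chi\gamma^i\gamma_5\chi$ | $\beta\,\mathbf n\times\mathbf e$ | $1^{++}$ |
| $\bar\chi\sigma^{ij}\chi$ | $\beta\,\mathbf n$ (singlet) | $1^{+-}$ |

We neglect final-state masses for now. The fermion currents are then conserved, so the time component of the axial current drops out. Vector and tensor operators produce different chiralities and do not interfere.

Define $\Sigma_S=\sum_fc_f(C_{S,f}^2+C_{SP,f}^2)$, where $c_f$ is the color factor. Define $\Sigma_P$, $\Sigma_V$, $\Sigma_A$ and $\Sigma_T$ in the same way from the pairs (P, PS), (V, VA), (A, AV) and (T, $\tilde{\mathrm T}$). The cross sections in the six channels are
$$
\begin{aligned}
\sigma_{0^{++}}&=\frac{\Sigma_Ss\beta}{16\pi}(1+r_S), &
\sigma_{0^{-+}}&=\frac{\Sigma_Ps}{16\pi\beta}(1+r_S),\\
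\sigma^V_{1^{--}}&=\frac{\Sigma_Vs(2+z^2)}{24\pi\beta}, &
\sigma^T_{1^{--}}&=\frac{\Sigma_Ts(1+2z^2)}{12\pi\beta}(1+r_T),\\
\sigma_{1^{++}}&=\frac{\Sigma_As\beta}{12\pi}, &
\sigma_{1^{+-}}&=\frac{\Sigma_Ts\beta}{12\pi}(1+r_T).
\end{aligned}\tag{2}
$$
For $r_S=r_T=0$ their sum reproduces the massless limit of the cross sections in Ref. [3].

The terms $r_S$ and $r_T$ arise because a chirality-flipping bilinear must be completed by a Higgs doublet. This adds final states with the Higgs boson or one of three Goldstone bosons, each with relative amplitude $1/v_H$, where $v_H=246$ GeV. The growth of such channels is familiar from Ref. [14]. They are omitted in Refs. [3, 9].

A massless boson recoiling against a fermion pair of squared mass $ts$ contributes the phase-space factor $s(1-t)\,dt/(16\pi^2v_H^2)$. Relative to the two-body process, a scalar pair has weight $t$. For a tensor pair, the boost multiplies the three self-dual components by $t^{-1/2}$, $1$ and $t^{1/2}$, so the weight is $t(t^{-1}+1+t)/3$. The integrals over $0<t<1$ are $1/6$ and $1/4$. Summing over the four bosons gives
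$$
r_S=\frac{s}{24\pi^2v_H^2},\qquad r_T=\frac{s}{16\pi^2v_H^2}.\tag{3}
$$
At threshold $r_S=(M/1895)^2$ and $r_T=(M/1547)^2$, so these channels dominate above about 2 TeV.

We next bound the annihilation rate from below. With $x=M/T$, the yield $Y$ of $\chi$ alone obeys [15]
$$
\frac{dY}{dx}=-\sqrt{\frac\pi{45}}\,g_*^{1/2}MM_{\rm Pl}\frac{\langle\sigma v\rangle}{x^2}\,(Y^2-Y_{\rm eq}^2).\tag{4}
$$
Since $Y_{\rm eq}$ decreases, $Y$ stays above it. We drop $Y_{\rm eq}^2$, use $g_*^{1/2}\le10.4$, and integrate the equation for $1/Y$ from $x_*\equiv18+\ln M$. This gives
$$
\frac1{Y_\infty}\le\frac1{Y_{\rm eq}(x_*)}+3.36\times10^{19}\,\frac{M\langle\sigma v\rangle_*}{x_*},\qquad
\langle\sigma v\rangle_*\equiv x_*\!\int_{x_*}^\infty\!\frac{\langle\sigma v\rangle}{x^2}\,dx .\tag{5}
$$
Counting both $\chi$ and $\bar\chi$, the observed density gives $Y_\infty=2.187\times10^{-10}\,\xi/M$. With at most 106.75 entropy degrees of freedom, $Y_{\rm eq}\ge2.71\times10^{-3}x^{3/2}e^{-x}$. Hence $Y_\infty/Y_{\rm eq}(x_*)\le5.3\,x_*^{-3/2}<0.05$, and
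$$
\xi\,\langle\sigma v\rangle_*\ge K(M)\equiv1.29\times10^{-10}\,x_* .\tag{6}
$$
The product $\xi\langle\sigma v\rangle_*$ is what enters direct detection, so a subdominant relic gains nothing. This scaling was pointed out in Ref. [16].

For $\sigma v=a_0+a_1v^2$ one has $\langle\sigma v\rangle_*=a_0+3a_1/x_*$. Keeping the leading term of each operator,
$$
\frac{\langle\sigma v\rangle_*}{M^2}=\frac{\Sigma_V+2(1+r_T)\Sigma_T}{\pi}+\frac{(1+r_S)\Sigma_P}{2\pi}
+\frac3{x_*}\left[\frac{(1+r_S)\Sigma_S}{8\pi}+\frac{\Sigma_A}{6\pi}\right],\tag{7}
$$
with $r_S$ and $r_T$ taken at threshold. The omitted velocity corrections are a few percent. Energies above $\Lambda$ carry the negligible Boltzmann weight $e^{-(k-2)x}$.

## IV. Direct detection

The recoil cross section is $d\sigma/dE=m_A\overline{|U|^2}/(2\pi v^2)$, where $U$ is the nonrelativistic amplitude. Write $U=U_0+U'$, with $U_0$ proportional to the identity in nuclear spin and $U'$ traceless. The two parts are orthogonal in the spin sum, so $\overline{|U|^2}\ge\overline{|U_0|^2}$. Spin-dependent nuclear structure can therefore only raise the rate.

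At leading order, with a common nuclear form factor $F$ [17],
$$
\frac{U_0}{AF}=f_S+f_{AV}\,\boldsymbol\sigma\!\cdot\!\mathbf v_\perp+if_{PS}\frac{\boldsymbol\sigma\!\cdot\!\mathbf q}{2M}
\pm\left[f_V+\frac{iZe}{Aq^2}\Big(d_\chi\,\boldsymbol\sigma\!\cdot\!\mathbf q+\mu_\chi\,\boldsymbol\sigma\!\cdot\!(\mathbf q\times\mathbf v_\perp)\Big)\right].\tag{8}
$$
Here $\boldsymbol\sigma$ acts on the WIMP spin, $\mathbf v_\perp\cdot\mathbf q=0$, and $\mu_\chi$, $d_\chi$ are the magnetic and electric dipole moments. The two signs refer to $\chi$ and $\bar\chi$. Averaging over spin and over the two signs removes every cross term:
$$
\frac{\overline{|U_0|^2}}{A^2F^2}=f_S^2+f_V^2+f_{AV}^2v_\perp^2+\frac{f_{PS}^2q^2}{4M^2}+\frac{Z^2e^2}{A^2}\,\frac{d_\chi^2+\mu_\chi^2v_\perp^2}{q^2}.\tag{9}
$$

LZ excludes a spin-independent cross section of $2.2\times10^{-48}\ \mathrm{cm}^2$ at $M_0=40$ GeV, at 90% confidence [18]. In terms of the nucleon coupling this is $f_0^2/M_0=5.27\times10^{-22}$. We now show that this single number bounds Eq. (9) at every larger mass.

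For the laboratory velocity distribution $\phi$, define
$$
\eta(w)=\int_{v>w}\frac{\phi}{v}\,d^3v,\qquad h(w)=\int_{v>w}\frac{\phi}{v}\,(v^2-w^2)\,d^3v .
$$
A recoil of momentum $q$ requires a speed above $w=q/2m_r(M)$, where $m_r$ is the WIMP-nucleus reduced mass, and $v_\perp^2=v^2-w^2$. At mass $M_0$ the same recoil requires a speed above $\kappa w$, with $\kappa=m_r(M)/m_r(M_0)>1$. Let $q_0=2m_r(M_0)v_{\max}$ and $v_*^2=\langle v\rangle/\langle1/v\rangle$. For any $\phi$,
$$
\begin{aligned}
\eta(w)&\ge\eta(\kappa w), &\frac{\eta(w)}{q^2}&\ge\frac{\eta(\kappa w)}{q_0^2},\\
\frac{h(w)}{q^2}&\ge\frac{1-\kappa^{-2}}{4m_r^2(M_0)}\,\eta(\kappa w), &h(w)&\ge(1-\kappa^{-2})\,v_*^2\,\eta(\kappa w).
\end{aligned}\tag{10}
$$
The four inequalities are obtained as follows.

- The first is the monotonicity of $\eta$, as used in halo-independent methods [19].
- The second follows because $\eta(\kappa w)=0$ for $q>q_0$.
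- Restricting the integral for $h$ to $v>\kappa w$ gives $h(w)\ge(\kappa^2-1)w^2\eta(\kappa w)$. This is the third, and it also gives the fourth for $w\ge v_*/\kappa$.
- For $w<v_*/\kappa$ we use $h(w)\ge\langle v\rangle-w^2\langle1/v\rangle=(v_*^2-w^2)\eta(0)$, which completes the fourth.

The spectrum is thus at least $\xi f_{\rm eff}^2M_0/(f_0^2M)$ times the excluded one, at every energy and for every isotope. Dropping the positive $f_{PS}$ term, an allowed model must satisfy
$$
\xi f_{\rm eff}^2\le5.27\times10^{-22}M,\tag{11}
$$
$$
f_{\rm eff}^2=\min_A\left\{f_S^2+f_V^2+\frac{Z^2e^2d_\chi^2}{A^2q_0^2}+(1-\kappa^{-2})\left[v_*^2f_{AV}^2+\frac{Z^2e^2\mu_\chi^2}{4A^2m_r^2(M_0)}\right]\right\}.
$$
The standard halo [20] has circular, escape and laboratory speeds of 238, 544 and 250 km/s. These give $v_*^2>1.1\times10^{-6}$. For $124\le A\le136$ we have $Z/A\ge0.397$, $m_r(M_0)\le30.4$ and $q_0\le0.161$. We evaluate $\kappa$ at $m_A=115.4$, where it is smallest.

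For universal couplings the matching is as follows. Put $L=\ln(\Lambda^2/m_t^2)$.

- **Scalar.** All quark flavors add with one sign. The up and down quarks alone give $|f_S|\ge|C_S|\,\sigma_{\pi N}/\hat m>10|C_S|$, for $\sigma_{\pi N}\ge40$ MeV and $\hat m=3.4$ MeV [21]. QCD running increases this further.
- **Tensor.** The top loop gives $|\mu_\chi|=e\bar mL|C_T|/\pi^2$ and $|d_\chi|=e\bar mL|C_{\tilde T}|/\pi^2$ [4]. See also Eq. (20) of Ref. [9].
- **Axialvector-vector.** For this operator alone, $|f_{AV}|=3|C_{AV}|$.
- **Vector.** We have $f_V=3C_V+\delta_{VA}+\delta_T$. The first correction comes from top-loop mixing with the $Z$ boson [5], as in Eq. (21) of Ref. [9]. The second is the spin-independent part of magnetic scattering. Their sizes are

$$
|\delta_{VA}|=\frac{3\bar m^2L}{8\pi^2v_H^2}\,\frac{A-Z-(1-4s_W^2)Z}{A}\,|C_{VA}|,\qquad
|\delta_T|=\frac{Ze|\mu_\chi|}{2AM}.\tag{12}
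$$

Here $\bar m$ is the running top mass. We use $\bar m=120$ in lower bounds and $\bar m=165$ in upper bounds, which brackets its running up to 100 TeV.

Each operator alone then gives $f_{\rm eff}^2\ge c_iC_i^2$, and contributes $u_iM^2C_i^2$ to Eq. (7). Table I lists these coefficients. We use $\sum_fc_f=21$ for chirality-flipping operators and 24 for currents. The latter counts neutrinos as Dirac fermions and so overestimates annihilation.

**Table I.** Coefficients for universal couplings.

| Operator | $c_i$ | $u_i$ |
|---|---|---|
| S | $100$ | $63(1+r_S)/(8\pi x_*)$ |
| V | $9$ | $24/\pi$ |
| $\tilde{\mathrm T}$ | $7.5L^2$ | $42(1+r_T)/\pi$ |
| T | $5.3\times10^{-5}L^2(1-\kappa^{-2})$ | $42(1+r_T)/\pi$ |
| VA | $2.3\times10^{-5}L^2$ | $24/\pi$ |
| AV | $9.9\times10^{-6}(1-\kappa^{-2})$ | $12/(\pi x_*)$ |

By Eqs. (6) and (11), a single operator is excluded when
$$
R_i(M)\equiv2.45\times10^{11}\,\frac{x_*\,c_i}{u_iM^3}>1 .\tag{13}
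$$
We evaluate $L$ at $\Lambda=4M$, since a larger cutoff only increases $R_i$. Each $R_i$ decreases with $M$ above 100 GeV, so Eq. (13) excludes an interval that ends at a mass $M_{\rm DD}$.

Fermion masses lower the annihilation rate of every operator in Table I except T [3]. For T, the top channel gains a factor $(1-m_t^2/M^2)^{1/2}(1+2m_t^2/M^2)\le\sqrt2$, which we include in $M_{\rm DD}$. For Yukawa-like tensor couplings the top quark dominates both processes, so 21 is replaced by 3 and $R_i$ grows by a factor of 7.

## V. Validity region of effective models and combined constraints

An initial state of angular momentum $J$ that annihilates with probability $p$ contributes
$$
\sigma=\frac{(2J+1)\pi\,p}{s\beta^2}\tag{14}
$$
to the spin-averaged cross section. Unitarity requires the matrix of annihilation probabilities, summed over all final states, to be at most the identity. We impose this at $s=\Lambda^2$, so that $z=2/k$ from here on.

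The $0^{++}$, $0^{-+}$ and $1^{++}$ sectors each contain one state per value of $J_z$. There the condition is $p\le1$.

The $1^{--}$ sector contains two states, transverse and longitudinal. By Sec. III, the vector operators couple to the direction $(\sqrt2,z)$ and the tensor operators to $(\sqrt2z,1)$. The cosine $c$ of the angle between them satisfies
$$
c^2=\frac{9z^2}{(2+z^2)(1+2z^2)}.\tag{15}
$$
Their final states are orthogonal. The probability matrix is therefore the sum of the two projectors, weighted by the probabilities $p_V$ and $p_T$ obtained from Eqs. (2) and (14). It is at most the identity exactly when
$$
0\le p_V,\,p_T\le1,\qquad(1-p_V)(1-p_T)\ge c^2p_Vp_T .\tag{16}
$$

Define $\varrho_j=[1+r_j(4M^2)]/[1+r_j(\Lambda^2)]$ for $j=S,T$. Eliminating $\Sigma_V$ and $\Sigma_T$, the $1^{--}$ part of Eq. (7) becomes
$$
M^2\langle\sigma v\rangle_*\Big|_{1^{--}}=\frac{72\pi}{k^4\beta}\,(a\,p_V+b\,p_T),\qquad a=\frac1{2+z^2},\quad b=\frac{\varrho_T}{1+2z^2}.\tag{17}
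$$
To maximize it, put $X=1-(1-c^2)p_V$ and $X'=1-(1-c^2)p_T$. Then Eq. (16) reads $c^2\le X,X'\le1$ and $XX'\ge c^2$, while
$$
a\,p_V+b\,p_T=\frac{a+b-aX-bX'}{1-c^2}.
$$
The maximum lies on $XX'=c^2$. On that curve the convex function $aX+bc^2/X$ is least at $X=c\sqrt{b/a}$, or at the nearer endpoint if this value lies outside $[c^2,1]$. The maximum of $a\,p_V+b\,p_T$ is thus
$$
W=\begin{cases}
a, & b\le ac^2,\\[2pt]
\dfrac{a+b-2c\sqrt{ab}}{1-c^2}, & ac^2<b<a/c^2,\\[6pt]
b, & b\ge a/c^2 .
\end{cases}\tag{18}
$$

Adding the other three sectors and using Eq. (6), we obtain
$$
\boxed{\,M^2K(M)\le M^2\langle\sigma v\rangle_*\le\frac{8\pi}{k^4\beta}\left[\varrho_S+9W+\frac3{x_*}\,\frac{\varrho_S+3}{4\beta^2}\right].}\tag{19}
$$
No flavor assumption enters this bound. The second inequality is optimal under the stated unitarity condition. It is attained by assigning S, P, V, AV and T to different flavors and saturating each sector. The remaining $1^{+-}$ probability is then $p_T\beta^2/(1+2z^2)\le1$.

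For $k=4$ we have $a=4/9$ and $c^2=2/3$. If $M\ge12$ TeV, then $\varrho_S,\varrho_T<0.26$ and so $W=a$. The right side of Eq. (19) is then below $0.497$, while the left side exceeds $0.508$. Hence
$$
M<12\ \text{TeV}\qquad(k\ge4).\tag{20}
$$
The ceiling is 23 TeV for $k=3$ and 1.9 TeV for $k=10$. Without the three-body channels it would be 15 TeV at $k=4$.

For a single operator only its own term in Eq. (19) is present, which gives the ceilings $M_{\rm U}$ of Table II. For comparison, the criterion $C\Lambda^2<4\pi$ at $\Lambda=4M$ would allow the universal vector model up to 36 TeV. That is above its direct detection reach of 20 TeV, so the coupled-channel condition is needed to close the window.

We now combine Eqs. (11) and (20) for an arbitrary superposition with universal couplings. Define
$$
B_i=\frac{u_iM^2C_i^2}{\langle\sigma v\rangle_*},\tag{21}
$$
where the denominator is the true total, including fermion masses and interference. For S, V and $\tilde{\mathrm T}$, the quantity $B_i$ is an upper bound on the share of that operator in the annihilation.

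By Eq. (9), the only leading-order cancellation that can affect these three operators is the one inside $f_V$. We bound it in three steps.

- The bracket in Eq. (19) is below 14.7, since $W\le3/2$. With Eq. (20) this gives $\Lambda<65$ TeV and $L<12$.
- Equation (12) then gives $|\delta_{VA}|\le0.118|C_{VA}|$ and $|\delta_T|\le0.040|C_T|$.
- The charged fermions other than the top quark have $\sum_fc_f=18$, and their annihilation rates add without interference. Hence $B_{VA}\le24/18$ and $B_T\le21/18$.

Together these imply
$$
|f_V|\ge3\sqrt{\frac{\langle\sigma v\rangle_*}{u_VM^2}}\,\Big(\sqrt{B_V}-\epsilon\Big),\qquad
\epsilon=0.040\sqrt{B_{VA}}+0.011\sqrt{B_T}<0.06 .
$$
Inserting this and Eq. (6) into Eq. (11) gives
$$
R_SB_S+R_V\big(\sqrt{B_V}-0.06\big)_+^2+R_{\tilde T}B_{\tilde T}\le1,\tag{22}
$$
where $(\cdot)_+$ denotes the positive part.

At $M=12$ TeV, Eq. (13) gives $R_S>100$, $R_V>4.5$ and $R_{\tilde T}>4.4$. All three are larger at lower mass. The triangle inequality then gives $(B_S+B_V+B_{\tilde T})^{1/2}\le4.4^{-1/2}+0.06$, that is,
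$$
\boxed{\,B_S+B_V+B_{\tilde T}<0.3\,}\tag{23}
$$
for every allowed mass $M\ge100$ GeV, every relic fraction $\xi$, and any values of the other seven couplings.

Two classes of models violate Eq. (23) at every mass.

- **Any combination of S, V and $\tilde{\mathrm T}$.** These operators do not interfere in annihilation, even with fermion masses [13]. Thus $B_S+B_V+B_{\tilde T}\ge1$.
- **Each of the four chiral interactions.** Equation (7) gives $B_V\ge1/(2+1/x_*)>0.48$.

The single-operator exclusions have a margin against higher-order corrections. At the respective ceilings, the predicted rate exceeds the limit by factors of about $5\times10^6$ for S, 45 for $\tilde{\mathrm T}$, 5 for V and 2 for the chiral models. We expect the omitted corrections to change these factors by some tens of percent. If the observed LZ limit is replaced by its median sensitivity of $5.1\times10^{-48}\ \mathrm{cm}^2$ [18], the first three exclusions survive and the chiral one becomes marginal.

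## VI. Conclusion

**Table II.** Excluded masses for single interactions at $k=4$. Direct detection excludes $100\ \text{GeV}\le M\le M_{\rm DD}$, and unitarity excludes $M\ge M_{\rm U}$. For $k\ge k_c$ no mass above 100 GeV remains. Values of $k_c$ are rounded up, and $k<3$ is not considered.

| Interaction | Excluded in Ref. [3] | $M_{\rm DD}$ (TeV) | $M_{\rm U}$ (TeV) | Closed at $k=4$ | $k_c$ |
|---|---|---|---|---|---|
| *Universal* | | | | | |
| S | 10 GeV to above 1 TeV | 30 | 0.95 | **yes** | 3 |
| V | 10 GeV–1 TeV | 20 | 11.4 | **yes** | 3.1 |
| Chiral | 10 GeV–1 TeV | 14.8 | 11.5 | **yes** | 3.6 |
| $\tilde{\mathrm T}$ | 10–70 GeV | 16 | 7.2 | **yes** | 3 |
| AV | none | 0.70 | 2.1 | no | 6.5 |
| T | 10–70 GeV | 0.82 | 7.2 | no | 11 |
| VA | 10–70 GeV | 0.85 | 11.4 | no | 15 |
| A | 10–14 GeV | – | 2.1 | no | – |
| P, PS | 10–70 GeV | – | 3.3 | no | – |
| SP | none | – | 0.95 | no | – |
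| *Yukawa-like* | | | | | |
| $\tilde{\mathrm T}$ | 10–70 GeV | 25 | 7.2 | **yes** | 3 |
| T | 10–70 GeV | 1.5 | 7.2 | no | 7.8 |

Under the assumptions of Sec. II, a thermal Dirac WIMP with 4-fermion interactions is lighter than 12 TeV, whatever its operators and flavor structure. For universal scalar, vector, chiral and alternative tensor couplings, the region excluded by LZ overlaps the region excluded by unitarity, as Table II shows. Together with Ref. [3], this removes the first three models at all masses above 10 GeV. Adding other universal operators helps only if they provide more than 70% of the annihilation.

For A, P, PS and SP we obtain only the upper limit on the mass, and we do not improve the antiproton constraints. Models with new states close to the annihilation threshold lie outside assumption 2. So do models with dipole or Higgs-current operators already present at the cutoff.
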